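\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newlist{sublemma}{enumerate}{1}
\setlist[sublemma,1]{label=\textup{(\alph*)}}
\newlist{orderedlist}{enumerate}{1}
\setlist[orderedlist,1]{label=\textup{(\roman*)}}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\w}{\omega}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Int}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
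\newcommand{\PPP}{\mathcal P}
\newcommand{\SMA}{\textup{SMA}}
\newcommand{\GCH}{\textup{GCH}}
\newcommand{\Ord}{\textup{Ord}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ext}{Ext}

\title{A forcing axiom for all singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We look for universes in which the successors of singular strong limit cardinals behave as $\aleph_1$ does under Martin's axiom. For a singular cardinal~$\mu$ we formulate a forcing axiom for families of antichains whose small subfamilies are free. For $\mu$ many antichains it is a form of the singular compactness theorem. From a supercompact cardinal we obtain a model in which every singular~$\mu$ is a strong limit, $2^\mu>\mu^+$, and the axiom holds for fewer than $2^\mu$ antichains. In this model, for every singular~$\mu$, all $\mu$-free abelian groups of size less than $2^\mu$ are Whitehead groups, although not all are free; and all ladder systems on non-reflecting subsets of $\mu^+\cap\Cof(\cf\mu)$ have uniformisation.
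\end{abstract}

\maketitle

\section{Introduction}

Under Martin's axiom and the failure of the continuum hypothesis, \emph{every} strongly $\aleph_1$-free abelian group~$G$ of size $\aleph_1$ is a Whitehead group, that is, $\Ext(G,\Int)=0$ \cite{Sh:44}; and \emph{every} ladder system on $\w_1$ has uniformisation \cite{DS}. A long line of work seeks similar behaviour at larger cardinals \cite{Sh:186,ES,Sh:587,Sh:667}. It includes the task axioms of Greenberg and Shelah \cite{GS}, which can hold at all regular uncountable cardinals at once, together with $\GCH$, and which were designed with Whitehead groups and singular cardinals in mind.

At inaccessible cardinals, universal statements of the kind above were obtained in \cite{Sh:587}. At the successor of a singular strong limit cardinal, however, these methods give existential ones: some ladder system has uniformisation, some non-free group is a Whitehead group. There is an obstacle to doing better. Shelah \cite[Fact~1.1]{Sh:667} showed that if $\mu$ is a singular strong limit and $2^\mu=\mu^+$, then every stationary subset of $\mu^+\cap\Cof(\cf\mu)$ carries a ladder system without uniformisation.

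In this paper we show that when $2^\mu>\mu^+$ the universal statements are consistent, for all singular~$\mu$ simultaneously. They follow from one axiom, which we call the \emph{singular Martin's axiom}. Roughly, $\SMA_\mu(\nu)$ says that $\nu$ many maximal antichains, of sizes bounded below~$\mu$, can be met by a centred set, provided that almost all subfamilies of size less than~$\mu$ are free. Here freeness is an abstraction of the way in which a homomorphism on a free group can be defined piece by piece (Definition~\ref{def:basis}). The role of the Baire category theorem is played by singular compactness, which yields $\SMA_\mu(\mu)$ in ZFC. We write $\SMA_\mu$ for the statement that $\SMA_\mu(\nu)$ holds for all $\nu<2^\mu$.

\begin{theorem}\label{thm:main}
Let $1\le m<\w$. If a supercompact cardinal is consistent, then so is the following: every singular cardinal~$\mu$ is a strong limit, $2^\mu=\mu^{+m+1}$, and $\SMA_\mu$ holds.
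\end{theorem}

\begin{theorem}\label{thm:applications}
In the model of Theorem~\ref{thm:main}, the following hold for every singular cardinal~$\mu$.
\begin{sublemma}
\item There is a non-free $\mu^+$-free abelian group of size $\mu^+$. However, $\Ext(G,T)=0$ whenever $G$ is $\mu$-free, $|G|<2^\mu$ and $|T|<\mu$.
\item There are non-reflecting stationary subsets of $\mu^+\cap\Cof(\cf\mu)$. Every ladder system on every such set has $\theta$-uniformisation for all $\theta<\mu$.
\item For some club $D\subseteq\mu^+$, there is a ladder system on all of $D\cap\Cof(\cf\mu)$ which has $\theta$-uniformisation for all $\theta<\mu$.
\item $\SMA_\mu(2^\mu)$ fails.
\end{sublemma}
\end{theorem}

To our knowledge, (a) and (b) are new even for a single strong limit singular cardinal, such as $\aleph_\w$. Part (b) shows that the assumption $2^\mu=\mu^+$ cannot be removed from Shelah's theorem. Conversely, his theorem shows that (b) at a strong limit requires the failure of the singular cardinal hypothesis, and so requires large cardinals.

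The closest earlier constructions are those of D\v{z}amonja and Shelah \cite{DzS} and of Cummings, D\v{z}amonja, Magidor, Morgan and Shelah \cite{CDMMS}. They treat one cardinal, iterating while it is still large and making it singular afterwards, and obtain small universal families of graphs. Models in which the singular cardinal hypothesis fails everywhere are known from Radin forcing with collapses; see \cite{C:92}. Our model is of that general kind, but we build it from a descending sequence of inner models. This point of view is due to Bukovsk\'y \cite{B:77} and Dehornoy \cite{D:78,D:83}; Hayut and Unger \cite{HU} used it to prove stationary reflection, and Hayut \cite{H} develops it for interleaved collapses and for Radin forcing. We also use normal measures whose ultrapowers contain $\PPP(\kappa^+)$, as constructed by Cummings \cite{C:93}. Related assumptions give the failure of weak diamond in Radin extensions; see \cite{BZ}.

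\subsection{The contents of the paper}

The axiom is stated in Section~\ref{sec:axiom}, where we reduce it to solving certain systems of finite constraints. In Section~\ref{sec:rich} we obtain the measures that we need. In Section~\ref{sec:iteration} we iterate them, producing models $W_0\supseteq W_1\supseteq\cdots$ and critical points $\kappa_0<\kappa_1<\cdots$. The singular cardinals of the final model are the $\kappa_\delta$ for limit~$\delta$, and the axiom at $\kappa_\delta$ is decided in $W_\delta$.

The proof, completed in Section~\ref{sec:consistency}, rests on two facts about large $\beta<\delta$:
\begin{itemize}
\item a system in $W_\delta$ whose small parts are free is entirely free in the larger model $W_\beta$ (Lemma~\ref{lem:step}); and
\item a sufficiently small piece of a solution in $W_\beta$ can be extended to a function in $W_\delta$ (Proposition~\ref{prop:extension}).
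\end{itemize}
Alternating between them, we find solutions in smaller and smaller models, which converge to a solution in $W_\delta$. Theorem~\ref{thm:applications} is proved in Section~\ref{sec:applications}.

\subsection{Notation and terminology}

$\Cof(\rho)$ is the class of ordinals of cofinality~$\rho$, and $f[X]$ is the pointwise image of~$X$. A notion of forcing is \emph{$\nu$-closed} if every increasing sequence of fewer than~$\nu$ conditions has a common extension. For standard facts about lifting elementary embeddings, and for Easton's lemma, see \cite{C:handbook}.

A group is \emph{$\mu$-free} if its subgroups of size less than $\mu$ are free. A \emph{ladder system} on a set~$S$ of limit ordinals assigns to each $\alpha\in S$ a cofinal set $E_\alpha\subseteq\alpha$ of order-type $\cf\alpha$. A family $\seq{E_i}_{i\in J}$ of sets of ordinals of limit order-type has \emph{$\theta$-uniformisation} if for any colourings $c_i\colon E_i\to\theta$, there is one function which agrees with each $c_i$ on a nonempty final segment of $E_i$.

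\subsection{The underlying hypothesis}

The integer $m\ge1$ is fixed throughout. Whenever a cardinal $\kappa$ is under discussion, $\lambda$ denotes $\kappa^{+m}$.

\subsection{Two quoted theorems}

The first is needed at limit stages of the construction. The second is used only for the existence statement in Theorem~\ref{thm:applications}(a).

\begin{fact}[Bukovsk\'y \cite{B:73}; see also \cite{FFS}]\label{fact:Bukovsky}
Let $M$ be an inner model of $W$, both satisfying \textup{ZFC}, and let $\kappa$ be an infinite cardinal of~$M$. Suppose that for every $g\colon\eta\to\Ord$ in $W$ there is a function $G\in M$ such that $g(\xi)\in G(\xi)$ and $|G(\xi)|^M\le\kappa$ for all $\xi<\eta$. Then $W$ is a generic extension of $M$ by a notion of forcing which is $\kappa^+$-c.c.\ in~$M$.
\end{fact}

\begin{fact}[Eklof \cite{E}; see {\cite[Ch.~VII]{EM}}]\label{fact:Eklof}
Let $\rho<\nu$ be regular, and suppose that $\nu\cap\Cof(\rho)$ has a non-reflecting stationary subset. If $\rho=\w$, or if there is a non-free $\rho$-free abelian group of size~$\rho$, then there is a non-free $\nu$-free abelian group of size~$\nu$.
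\end{fact}

\section{Free systems and the axiom}\label{sec:axiom}

\subsection{Systems and bases}

\begin{definition}
Let $\theta$ be an infinite cardinal. A \emph{$\theta$-system} is a pair $(I,C)$, where $C$ is a nonempty set of finite partial functions from $I$ to $\theta$, closed under restrictions. Its \emph{size} is $|I|$. A \emph{solution on} $X\subseteq I$ is a function $s\colon X\to\theta$ all of whose finite restrictions are in~$C$. A \emph{solution of the system} is a solution on~$I$.
\end{definition}

Being a solution is absolute, and the union of a chain of solutions is a solution.

\begin{definition}\label{def:basis}
Let $(I,C)$ be a $\theta$-system, let $X\subseteq I$, and let $F\colon X\to[X]^{\le\theta}$ satisfy $i\in F(i)$ for all~$i$.
\begin{sublemma}
\item A set $Y\subseteq X$ is \emph{$F$-closed} if $F(i)\subseteq Y$ for all $i\in Y$. A function $s\colon Y\to\theta$ is \emph{$F$-local} if $Y$ is $F$-closed and $s\rest F(i)$ is a solution for all $i\in Y$.
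\item $F$ is a \emph{basis} of $X$ if every $F$-local function extends to a solution on~$X$.
\item The system is \emph{$\mu$-free} if $\theta<\mu$ and there is some $f\colon[I]^{<\w}\to[I]^{\le\theta}$ such that every $f$-closed subset of $I$ of size less than $\mu$ has a basis.\footnote{$X$ is $f$-closed if $f(u)\subseteq X$ for every finite $u\subseteq X$.}
\end{sublemma}
\end{definition}

The empty function is $F$-local, so there is a solution on any set which has a basis. For an example, think of $X$ as a free group, of solutions as homomorphisms, and of $F(x)$ as consisting of $x$ and the free generators which occur in~$x$.

\subsection{The axiom}

Let $\seq{A_i}_{i\in I}$ be maximal antichains of a notion of forcing~$\PP$, each of size at most~$\theta$. Identify each $A_i$ with a subset of $\theta$. We get a $\theta$-system by letting $C$ consist of the finite partial choice functions whose values have a common extension in~$\PP$. We call the family of antichains \emph{$\mu$-free} if this system is $\mu$-free, for some infinite $\theta<\mu$ bounding their sizes.

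\begin{definition}
Let $\mu$ be an uncountable cardinal. $\SMA_\mu(\nu)$ states:
\begin{itemize}
\item[] For every notion of forcing $\PP$ and every $\mu$-free family of at most $\nu$ maximal antichains of $\PP$, some centred subset of $\PP$ meets every antichain in the family.
\end{itemize}
\end{definition}

\begin{remark}
Every family of maximal antichains in a c.c.c.\ notion of forcing is $\aleph_1$-free: for countable $X$, take $F(i)=X$. So the restriction of $\SMA_{\aleph_1}(\nu)$ to c.c.c.\ notions is Martin's axiom for $\nu$ dense sets. For a strong limit $\mu$, some assumption on small subfamilies is unavoidable, since Martin's axiom fails at $2^{\aleph_0}<\mu$.
\end{remark}

\begin{lemma}\label{lem:systems}
$\SMA_\mu(\nu)$ holds if and only if every $\mu$-free system of size at most $\nu$ has a solution.
\end{lemma}

\begin{proof}
One direction is immediate. For the other, let $(I,C)$ be a $\mu$-free $\theta$-system, as witnessed by~$f$. Let $\PP$ consist of the finite partial functions $p$ which extend to a solution on every set of size at most $\theta$ containing $\dom p$, ordered by inclusion. Then $\emptyset\in\PP\subseteq C$, and $\PP$ is closed under restrictions. For each finite partial function $p\notin\PP$ from $I$ to $\theta$, fix a set $Z_p$ of size at most~$\theta$ witnessing this.

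If $p\in\PP$ and $i\notin\dom p$, then some $p\cup\{(i,\xi)\}$ is in $\PP$; otherwise $p$ would not extend to a solution on the union of the $\theta$ many witnesses. So the conditions with domain $\{i\}$ form a maximal antichain $A_i$, and the system associated with $\seq{A_i}$ is $(I,\PP)$. Enlarge $f$ so that $Z_p\subseteq f(\dom p)$ for all $p\notin\PP$. On an $f$-closed set the systems $(I,C)$ and $(I,\PP)$ have the same solutions, so a basis for the former is a basis for the latter. Thus $\seq{A_i}$ is $\mu$-free, and a centred set meeting every $A_i$ gives a solution of $(I,C)$.
\end{proof}

\subsection{Systems of size \texorpdfstring{$\mu$}{mu}}

The next proposition explains the choice of hypothesis in the axiom; it is not used later. It is an instance of Shelah's singular compactness theorem \cite{Sh:52}, and the proof is the usual one (see \cite{Hodges}).

\begin{proposition}
If $\mu$ is singular then $\SMA_\mu(\mu)$ holds.
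\end{proposition}

\begin{proof}
Let $(I,C)$ be a $\mu$-free $\theta$-system, as witnessed by $f$. We may assume that $I=\mu$. For $f$-closed sets $X\subseteq Y$ of size less than $\mu$, write $X\sqsubseteq Y$ if $X$ is closed under some basis $F'$ of~$Y$.

In that case every basis $F$ of $X$ extends to a basis of $Y$, namely $F\cup F'\rest(Y\setminus X)$. Indeed, if $s$ is local for this function, extend $s\rest X$ to a solution $s'$ on $X$; then $s\cup s'$ is $F'$-local. Also, if $F^0\subseteq F^1\subseteq\cdots$ are bases of $Y^0\subseteq Y^1\subseteq\cdots$, then their union is a basis. For if $s$ is local for the union, and $s_n$ is a solution on $Y^n$ compatible with $s$, then $s_n\cup s\rest Y^{n+1}$ is $F^{n+1}$-local.

For a cardinal $\nu\in[\theta,\mu)$ consider the game of length $\w$ in which player~I plays subsets of $I$ of size at most $\nu$, and player~II must answer with supersets $Y^0\sqsubseteq Y^1\sqsubseteq\cdots$ of size at most $\nu$. Given a strategy for player~I, build a continuous chain $\seq{X_\xi}_{\xi<\nu^+}$ of $f$-closed sets of size at most $\nu$, with $X_{\xi+1}$ containing his replies to all finite sequences from $\{X_\zeta:\zeta\le\xi\}$. The union has a basis $F$. For club many $\xi$ the set $X_\xi$ is $F$-closed, and then $F\rest X_\xi$ is a basis of it. Player~II defeats the strategy by playing such sets, with $\xi$ a limit. As the game is closed, she has a winning strategy.

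Let $\seq{\mu_i}_{i<\cf\mu}$ be a continuous increasing sequence of cardinals with limit $\mu$ and $\mu_0\ge\theta+\cf\mu$. Play the games for all the $\mu_i$ simultaneously, with player~II following winning strategies. Let $Y^n_i$ be her moves, each enumerated in length at most $\mu_i$, and choose bases $F^n_i$ of them which increase with~$n$. In game~$i$, player~I starts with the set $\mu_i$. At move $n+1$ he plays the union of: the sets $Y^n_l$ for $l\le i$; the first $\mu_i$ elements of each $Y^n_l$ for $l>i$; and the sets $F^n_{i+1}(x)$ for $x\in Y^n_i\cap Y^n_{i+1}$.

The sets $Y_i=\bigcup_nY^n_i$ form a continuous chain with union $I$, and $Y_i$ is closed under the basis $\bigcup_nF^n_{i+1}$ of $Y_{i+1}$. So every solution on $Y_i$ extends to $Y_{i+1}$, and we obtain a solution on $I$ by recursion.
\end{proof}

\section{Rich measures}\label{sec:rich}

\subsection{Richness}

For a normal measure $U$ we let $j_U\colon V\to M_U$ be the ultrapower embedding. Recall that $\lambda=\kappa^{+m}$.

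\begin{definition}\label{def:rich}
Suppose that $2^\kappa=\lambda^+$. A normal measure $U$ on $\kappa$ is \emph{rich} if:
\begin{orderedlist}
\item $U$ is the projection of a normal fine measure on $\PPP_\kappa(\lambda^+)$; and
\item every function from $\lambda$ to $j_U(\kappa)$ belongs to $M_U$.
\end{orderedlist}
We let $\CC_U$ be $\Col(\lambda^{++},{<}j_U(\kappa))$, computed in $M_U$.
\end{definition}

\begin{lemma}\label{lem:rich}
Let $U$ be rich.
\begin{sublemma}
\item There are an inner model $M^*$, closed under $\lambda^+$-sequences, and an elementary $k\colon M_U\to M^*$ which is the identity on $\lambda^++1$.
\item There is a filter $K\subseteq\CC_U$, in $V$, which is generic over $M_U$.
\end{sublemma}
\end{lemma}

\begin{proof}
(a) Let $M^*$ be the ultrapower by the measure given by (i), and let $k$ be the factor map. It is the identity on $\kappa+1$. By (ii), $\PPP(\lambda)\subseteq M_U$. So both models compute $\kappa^+,\dots,\lambda^+$ correctly, and $k$ fixes these cardinals. The least ordinal moved by $k$ is a cardinal of $M_U$, and so is greater than $\lambda^+$.

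(b) In $M_U$, the forcing $\CC_U$ has size $j_U(\kappa)$ and has $j_U(\kappa)$ many maximal antichains. By (ii), it is $\lambda^+$-closed in $V$. Since $|j_U(\kappa)|=2^\kappa=\lambda^+$, we can meet these antichains one at a time.
\end{proof}

Note that by (a), $2^\kappa=\lambda^+$ holds in $M_U$ as well.

\subsection{Obtaining rich measures}

The following proof uses Woodin's device of prescribing the values at $\kappa$ of the images of Cohen functions; compare \cite{C:93}.

\begin{proposition}\label{prop:preparation}
Assume $\GCH$, and let $\kappa$ be $\lambda^{++}$-supercompact. In some generic extension,
\begin{itemize}
\item[$(\dagger)$] $2^\kappa=\lambda^+$, and for every $A\subseteq\lambda^+$ there is a rich measure $U$ on $\kappa$ with $A\in M_U$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\PP$ be the Easton support iteration of $\Add(\alpha,\alpha^{+m+1})$ over the inaccessible $\alpha<\kappa$, and let $G$ be generic for it. In $V[G]$ let $\QQ=\Add(\kappa,\lambda^+)$, presented as the set of partial functions from $\lambda^+\times\kappa$ to $\kappa$ of size less than $\kappa$. Let $\QQ_\xi$ consist of the conditions with domain contained in $\xi\times\kappa$. Let $g$ be $\QQ$-generic, adding functions $g_\xi\colon\kappa\to\kappa$ for $\xi<\lambda^+$. Put $\chi=\lambda^{++}$. Cardinals are preserved, and in $V[G*g]$ we have $2^\kappa=\lambda^+$ and $2^{\lambda^+}=\chi$. Fix $A\subseteq\lambda^+$ in $V[G*g]$.

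Let $j\colon V\to M$ witness that $\kappa$ is $\chi$-supercompact. Then $j(\PP)=\PP*\QQ*\RR$, where $\RR$ is $\chi^+$-closed in $V[G*g]$. Forcing with $\RR$ over $V[G*g]$, we get a generic $G^*$ for $j(\PP)$ and a lifting $j\colon V[G]\to M[G^*]$. The model $M[G^*]$ is closed under $\chi$-sequences in $V[G^*]$.

In $V[G]$ fix a surjection $e\colon\kappa\to V_\kappa$, and a list $\seq{\sigma_\xi}_{\xi<\lambda^+}$ of all $\lambda$-sequences of nice $\QQ$-names for functions from $\kappa$ to $\kappa$, each appearing unboundedly often. In $V[G^*]$ we define an increasing sequence of conditions $q_\xi\in j(\QQ_\xi)$, for $\xi\le\lambda^+$, starting with the empty condition and taking unions at limits.

Suppose that $q_\xi$ is given. If $\sigma_\xi$ consists of $\QQ_\xi$-names, use closure to extend $q_\xi$ within $j(\QQ_\xi)$ so as to decide $j(\sigma_\xi(i))(\kappa)$ for every $i<\lambda$, and let $w_\xi\colon\lambda\to j(\kappa)$ list the values decided. Otherwise let $w_\xi=\emptyset$. The triple $(\xi,A,w_\xi)$ belongs to $M[G^*]$ and has rank less than $j(\kappa)$, so it is $j(e)(\eta)$ for some $\eta<j(\kappa)$. So far nothing has been said about column $j(\xi)$. We obtain $q_{\xi+1}$ by giving this column the values of $g_\xi$ below $\kappa$, and the value $\eta$ at~$\kappa$.

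The condition $q_{\lambda^+}$ extends $j(p)$ for every $p\in g$. Force with $j(\QQ)$ to get a generic $g^*$ containing it, and lift to $j\colon V[G*g]\to M[G^**g^*]$. Consider the normal fine measure on $\PPP_\kappa(\lambda^+)$ derived from $j$ and $j[\lambda^+]$. It is a subset of a set of size $\chi$ in $V[G*g]$, and $\RR*j(\QQ)$ is $\chi^+$-closed; so it belongs to $V[G*g]$. Let $U$ be its projection to $\kappa$, and define $k\colon M_U\to M[G^**g^*]$ by $k([h]_U)=j(h)(\kappa)$.

The range of $k$ contains $j(e\circ g_\xi)(\kappa)=(\xi,A,w_\xi)$ for all $\xi<\lambda^+$. Hence $k$ is the identity on $\lambda^+$, and $k^{-1}(A)=A$. Finally let $b\colon\lambda\to j_U(\kappa)$ be in $V[G*g]$, say $b(i)=[h_i]_U$. For some $\xi$, the sequence $\sigma_\xi$ consists of $\QQ_\xi$-names for the functions $h_i$. Then $w_\xi=k\circ b$, and so $b=k^{-1}(w_\xi)\in M_U$.
\end{proof}

The statement $(\dagger)$ depends only on $V_{\kappa+\w}$. So it remains true in $L[a]$, where $a$ is a set of ordinals coding $V_{\kappa+\w}$.

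\subsection{One ultrapower}

\begin{definition}
Let $M$ be an inner model of ZFC in which $2^\kappa=\lambda^+$. A \emph{step over $M$} is a tuple $(\BB,H,U,K)$ such that:
\begin{orderedlist}
\item in $M$, $\BB$ is a $\kappa^+$-c.c.\ notion of forcing whose conditions are ordinals below $\lambda^+$, and $U$ is a rich measure on $\kappa$ with $\BB\in M_U$;
\item $H\subseteq\BB$ is generic over $M$; and
\item $K\in M$ is $\CC_U$-generic over $M_U$.
\end{orderedlist}
Here $M_U$ is the ultrapower of $M$.
\end{definition}

Since $M_U[K]\subseteq M$, the filter $H\times K$ is generic over $M_U$.

\begin{lemma}\label{lem:step}
Let $(\BB,H,U,K)$ be a step over $M$. Let $\kappa'=j_U(\kappa)$, $W=M[H]$ and $W'=M_U[H\times K]$, so that $W'\subseteq W$.
\begin{sublemma}
\item Every subset of $\kappa'$ in $W$ of size at most $\lambda$ is bounded in $\kappa'$, and is the interpretation by $H$ of a name in $M_U$ of rank less than $\kappa'$. In particular it belongs to~$W'$.
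\item In $W'$ we have $\lambda=\kappa^{+m}$, $|\PPP(\kappa)|=\lambda^+$ and $\kappa'=\lambda^{+3}$.
\item Let $(I,C)\in W'$ be a $\theta$-system, where $\theta<\kappa$ and $I$ is an ordinal with $|I|^W\le\lambda^+$. If the system is $\kappa'$-free in $W'$, then $I$ has a basis in $W$.
\end{sublemma}
\end{lemma}

\begin{proof}
(a) By the chain condition, such a set has a nice name in $M$ which is coded by at most $\lambda$ ordinals below $\kappa'$. This name is in $M_U$ by richness, and $\kappa'$ is inaccessible in $M_U$.

(b) The cardinals $\kappa^+,\dots,\lambda^+$ of $M$ are those of $M_U$, and they remain cardinals even in $W$. By (a), each subset of $\kappa$ in $W'$ has a nice $\BB$-name in $M_U$, and $M_U$ has $\lambda^+$ such names. In $M_U[K]$ we have $\kappa'=\lambda^{+3}$, and $\BB$ has size at most $\lambda^+$.

(c) Let $k\colon M_U\to M^*$ be given by Lemma~\ref{lem:rich} in $M$. It fixes $\BB$ and each of its conditions. The set $k[K]$ is directed and has size at most $\lambda^+$ in $M$. So it is in $M^*$, and its union is a condition in $k(\CC_U)$. Force over $W$ to get a generic $K^*\subseteq k(\CC_U)$ containing this condition, and lift to
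\[
k\colon W'\to W^*=M^*[H\times K^*].
\]
The forcing $k(\CC_U)$ is $\lambda^{++}$-closed in $M$, so by Easton's lemma it adds no $\lambda^+$-sequences of ordinals to $W$. Also $M^*[H]$ contains all $\lambda^+$-sequences of ordinals from $W$. Thus $W$, $W[K^*]$ and $W^*$ have the same $\lambda^+$-sequences of ordinals. In particular $k\rest I\in W^*$, and there $k[I]$ has size at most $\lambda^+<k(\kappa')$.

Let $f\in W'$ witness that the system is $\kappa'$-free. For finite $u\subseteq I$, the set $f(u)$ has size at most $\theta$, so $k(f)(k[u])=k[f(u)]$. Hence $k[I]$ is $k(f)$-closed. By elementarity it has a basis in $W^*$, for the system $k(I,C)$. Now $k\rest I$ is an isomorphism between $(I,C)$ and the restriction of $k(I,C)$ to $k[I]$, so $I$ has a basis in $W^*$. Bases, local functions and solutions are all coded by $\lambda^+$-sequences of ordinals. So the same function is a basis of $I$ in~$W$.
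\end{proof}

\section{A descending sequence of universes}\label{sec:iteration}

From now on we assume that $(\dagger)$ holds and that $V=L[a]$ for a set of ordinals~$a$. Let $y_0\subseteq\kappa$ code a generic filter for $\Col(\w,{<}\kappa)$. We work in $V[y_0]$.

By recursion we define a linear iteration $\seq{M_\beta,j_{\alpha\beta}}$ of $M_0=V$. We write $a_\beta$, $\kappa_\beta$ and $\lambda_\beta$ for the images of $a$, $\kappa$ and $\lambda$ under $j_{0\beta}$; so $M_\beta=L[a_\beta]$. We also define sets $y_\beta\subseteq\kappa_\beta$, and let
\[
W_\beta=L[a_\beta,y_\beta].
\]
This is a model of ZFC with a canonical well-ordering. At every stage $\beta$ from which the recursion continues, we will have:
\begin{itemize}
\item[$(*)_\beta$] $W_\beta$ is a generic extension of $M_\beta$ by a notion of forcing which, in $M_\beta$, is $\kappa_\beta^+$-c.c.\ and has size at most $\lambda_\beta^+$.
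\end{itemize}
This holds for $\beta=0$.

\subsection{The iteration: the successor case}

Assume $(*)_\beta$. Since $(\dagger)$ holds for $\kappa_\beta$ in $M_\beta$, Lemma~\ref{lem:rich} shows that there is a step $(\BB,H,U,K)$ over $M_\beta$ with $M_\beta[H]=W_\beta$. In the ultrapower by $U$ there is an injection $e$ from $\BB\times\CC_U$ into the interval $[\kappa_\beta,j_U(\kappa_\beta))$. Take the least such tuple $(\BB,H,U,K,e)$ in the well-ordering of $W_\beta$. Let $j_{\beta,\beta+1}\colon M_\beta\to M_{\beta+1}$ be the ultrapower by $U$, and let
\[
y_{\beta+1}=y_\beta\cup e[H\times K].
\]
By Lemma~\ref{lem:step}(a), $y_\beta\in M_{\beta+1}[H]$. Hence $W_{\beta+1}=M_{\beta+1}[H\times K]$. So $(*)_{\beta+1}$ holds, and Lemma~\ref{lem:step} applies to the pair $W_\beta$, $W_{\beta+1}$.

\subsection{The iteration: the limit case}

For limit $\delta$ let $M_\delta$ be the direct limit,\footnote{Linear iterations by normal measures are well-founded, even when the measures are chosen in a generic extension. Otherwise, by reflecting to a countable elementary submodel and choosing a generic for it, we would find in $V$ an ill-founded countable iteration of a countable structure which embeds elementarily into some $H(\chi)$. But by countable completeness, the models on such an iteration embed into $H(\chi)$ by commuting maps.} and let $y_\delta=\bigcup_{\beta<\delta}y_\beta$. If $\kappa_\delta$ is regular in $W_\delta$, we stop, and let $\Omega=\delta$. Otherwise we continue, for which we need $(*)_\delta$.

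We first record three properties of the construction. Let $\beta<\delta$ be any stages which have been reached.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I:rep} Every element of $M_\delta$ has the form $j_{\beta\delta}(h)(\kappa_{\alpha_1},\dots,\kappa_{\alpha_n})$, where $h\in M_\beta$ is a function on $\kappa_\beta^n$ and $\beta\le\alpha_l<\delta$. In particular it belongs to $j_{\beta\delta}(z)$ for some $z\in M_\beta$ of size at most $\kappa_\beta$. The critical point of $j_{\beta\delta}$ is $\kappa_\beta$, and the sequence $\seq{\kappa_\alpha}$ is increasing and continuous.
\item\label{I:def} The construction from stage $\beta$ onwards is definable in $W_\beta$. In particular $W_\delta\subseteq W_\beta$.
\item\label{I:sub} $W_\beta$ and $W_\delta$ have the same subsets of $\lambda_\beta$.
\end{enumerate}
Property \ref{I:rep} is standard for iterated ultrapowers. Property \ref{I:def} holds because all choices were canonical. For \ref{I:sub}, let $H$ and $e$ be the objects chosen at stage $\beta$. The model $M_\delta$ contains $V_{\kappa_{\beta+1}+1}\cap M_{\beta+1}$, and so it contains $e$ and the names given by Lemma~\ref{lem:step}(a). And $H$ can be read from $e$ and $y_{\beta+1}=y_\delta\cap\kappa_{\beta+1}$.

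If $\delta$ is a limit and $\kappa_\delta$ is not regular in $W_\delta$, then by \ref{I:def},
\begin{equation}\label{eq:cof}
\cf^{W_\beta}(\delta)<\kappa_\beta\quad\text{for all sufficiently large }\beta<\delta.
\end{equation}

\begin{lemma}
If $\delta$ is a limit and $\kappa_\delta$ is not regular in $W_\delta$, then $(*)_\delta$ holds.
\end{lemma}

\begin{proof}
We verify the hypothesis of Fact~\ref{fact:Bukovsky}. Let $g\colon\eta\to\Ord$ be in $W_\delta$.

Let $\alpha<\delta$. In $W_\alpha$ choose, for each $\xi$ with $j_{\alpha\delta}(\xi)<\eta$, a set $z_\xi\in M_\alpha$ of size at most $\kappa_\alpha$ with $g(j_{\alpha\delta}(\xi))\in j_{\alpha\delta}(z_\xi)$. By $(*)_\alpha$, there is a function in $M_\alpha$ which assigns to each such $\xi$ a superset of $z_\xi$ of size at most $\kappa_\alpha$. Let $G_\alpha\in M_\delta$ be its image under $j_{\alpha\delta}$. The values of $G_\alpha$ have size at most $\kappa_\delta$ in $M_\delta$, and $g(\xi)\in G_\alpha(\xi)$ for all $\xi\in\eta\cap\ran j_{\alpha\delta}$.

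Take $\beta$ as in \eqref{eq:cof}. In $W_\beta$ choose a cofinal $E\subseteq[\beta,\delta)$ of size less than $\kappa_\beta$, and functions $G_\alpha$ as above for $\alpha\in E$. By \ref{I:rep} and $(*)_\beta$, there is a single $z\in M_\beta$ of size at most $\kappa_\beta$ such that all of these functions belong to $j_{\beta\delta}(z)$. In $M_\delta$, let $G(\xi)$ be the union of those sets $G'(\xi)$ which have size at most $\kappa_\delta$, as $G'$ ranges over the functions in $j_{\beta\delta}(z)$. Then $|G(\xi)|\le\kappa_\delta$. Every $\xi<\eta$ is in the range of $j_{\alpha\delta}$ for some $\alpha\in E$, so $g(\xi)\in G(\xi)$.

Thus $W_\delta$ is a generic extension of $M_\delta$ by a $\kappa_\delta^+$-c.c.\ complete Boolean algebra. Since $W_\delta=L[a_\delta,y_\delta]$, we may replace this algebra by the complete subalgebra generated by the truth values of the statements $\xi\in\dot y_\delta$, for $\xi<\kappa_\delta$. By the chain condition, this subalgebra has size at most $2^{\kappa_\delta}=\lambda_\delta^+$ in $M_\delta$.
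\end{proof}

\subsection{Cardinals}

\begin{lemma}\label{lem:length}
The construction stops. If $\beta<\delta<\Omega$, then $|\lambda_\delta|\le\lambda_\beta^+$ in $W_\beta$.
\end{lemma}

\begin{proof}
Work in $W_\beta$, and let $\nu=\lambda_\beta^{++}$; note that $\beta<\nu$. By \ref{I:rep}, for $\beta<\delta<\nu$ we have $|\lambda_\delta|\le(\lambda_\beta^{\kappa_\beta})^{M_\beta}\cdot|\delta|\le\lambda_\beta^+$. So if stage $\nu$ is reached, then $\kappa_\nu=\nu$. This ordinal is regular in $W_\beta$, hence in $W_\nu$. So $\Omega\le\nu$.
\end{proof}

\begin{lemma}\label{lem:cardinals}
Let $\delta\le\Omega$. In $W_\delta$:
\begin{sublemma}
\item each $\kappa_\beta$, for $\beta\le\delta$, is a cardinal; and for $\beta<\delta$ we have $\lambda_\beta=\kappa_\beta^{+m}$ and $2^{\kappa_\beta}=\lambda_\beta^+$;
\item the uncountable limit cardinals $\le\kappa_\delta$ are the $\kappa_\gamma$ for limit $\gamma\le\delta$. Each is a strong limit, and is singular unless $\gamma=\Omega$.
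\end{sublemma}
\end{lemma}

\begin{proof}
In $W_0$ we have $\kappa_0=\aleph_1$. In $W_{\beta+1}$ we have $2^{\kappa_\beta}=\lambda_\beta^+$ and $\kappa_{\beta+1}=\kappa_\beta^{+m+3}$, by Lemma~\ref{lem:step}(b). For limit $\gamma<\Omega$, the ordinal $\kappa_\gamma$ is singular in $W_\gamma$. By \ref{I:def} and \ref{I:sub}, these facts persist to all later models.
\end{proof}

\subsection{Extending functions}

For $\beta\le\delta$ let
\[
X_{\beta\delta}=j_{\beta\delta}[\lambda_\beta].
\]
This set belongs to $W_\beta$ and has size $\lambda_\beta$ there. For fixed $\delta$ these sets increase continuously with $\beta$, and $X_{\delta\delta}=\lambda_\delta$. The next two lemmas are versions, for our construction, of the closure and intersection arguments of Bukovsk\'y and Dehornoy.

\begin{lemma}\label{lem:trace}
Let $\beta<\delta<\Omega$.
\begin{sublemma}
\item Every function $g\colon X_{\beta\delta}\to\Ord$ in $W_\beta$ extends to a function from $\lambda_\delta$ to $\Ord$ in $W_\delta$.
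\item Every sequence in $W_\beta$ of at most $\kappa_\beta$ elements of $W_\delta$ belongs to $W_\delta$.
\end{sublemma}
\end{lemma}

\begin{proof}
Part (b) follows from (a), since $\kappa_\beta\subseteq X_{\beta\delta}$ and $W_\delta$ has a definable well-ordering. For (a), write $j=j_{\beta\delta}$.

In $W_\delta$ define two functions $p$ and $c$. For $\xi\le\kappa_\delta$, let $p(\xi)$ be the cardinal predecessor of $\xi$ if $\xi$ is a successor cardinal, and $\cf\xi$ otherwise. Let $\seq{c(\xi,\zeta)}_{\zeta<\cf\xi}$ be cofinal in $\xi$. A \emph{term} is a finite expression built from constants for the elements of $\kappa_\beta\cup\{\kappa_\delta\}$, the functions $p$ and $c$, and symbols for the functions $h\colon\kappa_\beta^n\to\Ord$ in $M_\beta$. The symbol for $h$ is interpreted as $j(h)$. All functions are given the value $0$ outside their domains.

We claim that every ordinal is the value of a term. By \ref{I:rep} it suffices to consider ordinals below $\kappa_\delta$. Suppose that $\gamma<\kappa_\delta$ is the least which is not a value; so $\gamma\ge\kappa_\beta$. If $\kappa_\alpha<\gamma<\kappa_{\alpha+1}$, then $\gamma=j_{\beta,\alpha+1}(h)(\kappa_{\alpha_1},\dots,\kappa_{\alpha_n})$ for some $h$ and some $\alpha_l\le\alpha$. Applying $j_{\alpha+1,\delta}$, which fixes $\gamma$ and the arguments, we see that $\gamma$ is a value. So $\gamma$ is one of the $\kappa_\alpha$, and is a cardinal of $W_\delta$.

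Let $\gamma^*\le\kappa_\delta$ be the least value above $\gamma$. If $\gamma^*$ were a successor cardinal of $W_\delta$, we would have $\gamma\le p(\gamma^*)<\gamma^*$, which is impossible. So by Lemma~\ref{lem:cardinals}, and because $\delta<\Omega$, the ordinal $\gamma^*$ is not regular in $W_\delta$. Then $p(\gamma^*)=\cf\gamma^*$ is a value below $\gamma^*$, hence below $\gamma$. So all the $c(\gamma^*,\zeta)$ are values, and one of them lies in $[\gamma,\gamma^*)$. This contradiction proves the claim.

\smallskip

In $W_\beta$ choose, for each $i<\lambda_\beta$, a term $t_i$ with value $g(j(i))$. By $(*)_\beta$ there is an array $\bar h=\seq{h_{i,\zeta}:i<\lambda_\beta,\ \zeta<\kappa_\beta}$ of functions, with $\bar h\in M_\beta$, such that every $h$ occurring in $t_i$ is one of the $h_{i,\zeta}$. Let $t'_i$ be the result of replacing each such $h$ by a corresponding index $\zeta$. Also fix in $M_\beta$ a sequence $\bar A=\seq{A_i}_{i<\lambda_\beta}$ of distinct subsets of $\kappa_\beta$. Both $\seq{t'_i}$ and $\bar A$ are coded by subsets of $\lambda_\beta$, so they belong to $W_\delta$ by \ref{I:sub}.

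Define $g^*$ on $\lambda_\delta$, in $W_\delta$, as follows. If $j(\bar A)_\xi\cap\kappa_\beta=A_i$, let $g^*(\xi)$ be the value of $t'_i$ when each index $\zeta$ is interpreted as the function $j(\bar h)_{\xi,\zeta}$. If there is no such $i$, let $g^*(\xi)=0$. For $\xi=j(i)$ we have $j(\bar A)_\xi\cap\kappa_\beta=A_i$ and $j(\bar h)_{\xi,\zeta}=j(h_{i,\zeta})$. So $g^*$ extends~$g$.
\end{proof}

\begin{lemma}\label{lem:intersection}
Let $\delta<\Omega$ be a limit. If $z\colon\lambda_\delta\to\Ord$ belongs to $W_\beta$ for every $\beta<\delta$, then $z\in W_\delta$.
\end{lemma}

\begin{proof}
Take $\beta$ as in \eqref{eq:cof}, and in $W_\beta$ an increasing sequence $\seq{\beta_i}_{i<\rho}$, cofinal in $[\beta,\delta)$, with $\rho<\kappa_\beta$. Still in $W_\beta$, use Lemma~\ref{lem:trace}(a) to choose functions $z_i\in W_\delta$ on $\lambda_\delta$ which agree with $z$ on $X_{\beta_i\delta}$. By Lemma~\ref{lem:trace}(b), $\seq{z_i}_{i<\rho}\in W_\delta$. For every $\xi$, $z(\xi)$ is the eventual value of $z_i(\xi)$.
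\end{proof}

For functions with small values, we can now replace $X_{\beta\delta}$ by an arbitrary set of the same size. This is where we need Definition~\ref{def:rich}(ii) in full, rather than just $\PPP(\lambda)\subseteq M_U$.

\begin{proposition}\label{prop:extension}
Let $\beta<\delta<\Omega$ and $0<\theta<\kappa_\beta$. In $W_\beta$, let $Y\subseteq\lambda_\delta$ have size at most $\lambda_\beta$, and let $t\colon Y\to\theta$. Then $t$ extends to a function from $\lambda_\delta$ to $\theta$ in $W_\delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trace}(a) there is some $\pi\colon\lambda_\delta\to\lambda_\delta$ in $W_\delta$ with $Y\subseteq\pi[X_{\beta\delta}]$. For $\alpha\in[\beta,\delta]$ let $Y_\alpha=\pi[X_{\alpha\delta}]$. These sets increase continuously; $Y_\alpha$ is in $W_\alpha$, and has size at most $\lambda_\alpha$ there. We define an increasing sequence of functions $t_\alpha\colon Y_\alpha\to\theta$ with $t_\alpha\in W_\alpha$. Let $t_\beta$ extend $t$ by zeros. Let $t_{\alpha+1}$ be the least extension of $t_\alpha$ to $Y_{\alpha+1}$ in the well-ordering of $W_{\alpha+1}$. At limits take unions. Once this is shown to be possible, $t_\delta$, extended by zeros, is as required.

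For the successor step we need to show that $W_{\alpha+1}$ contains some extension of~$t_\alpha$. In $W_{\alpha+1}$ fix an injection $\iota$ from $Y_{\alpha+1}$ into $\PPP(\kappa_{\alpha+1})\cap M_{\alpha+1}$. For distinct $x,x'\in Y_\alpha$ consider the least ordinal on which $\iota(x)$ and $\iota(x')$ differ. In $W_\alpha$ there are at most $\lambda_\alpha$ such ordinals, so by Lemma~\ref{lem:step}(a) they all lie below some $\eta<\kappa_{\alpha+1}$. In $M_{\alpha+1}$ there is an injection from $\PPP(\eta)$ into $\kappa_{\alpha+1}$. Composing it with $x\mapsto\iota(x)\cap\eta$, we obtain a function $r\colon Y_{\alpha+1}\to\kappa_{\alpha+1}$ in $W_{\alpha+1}$ which is injective on $Y_\alpha$. By Lemma~\ref{lem:step}(a) again, the function
\[
u=\{(r(x),t_\alpha(x)):x\in Y_\alpha\}
\]
belongs to $W_{\alpha+1}$. Extend $u$ by zeros; then $u\circ r$ extends $t_\alpha$.

Let $\gamma\le\delta$ be a limit greater than $\beta$. For each $\alpha\in[\beta,\gamma)$, the recursion from $\alpha$ onwards can be carried out in $W_\alpha$, by \ref{I:def}. So $t_\gamma\in W_\alpha$. By Lemma~\ref{lem:intersection}, the function $t_\gamma\circ\pi\circ(j_{\gamma\delta}\rest\lambda_\gamma)$ belongs to $W_\gamma$. Since $\pi\circ(j_{\gamma\delta}\rest\lambda_\gamma)$ is in $W_\gamma$ and has range $Y_\gamma$, we get $t_\gamma\in W_\gamma$.
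\end{proof}

\section{Consistency of the axiom}\label{sec:consistency}

\begin{proposition}\label{prop:solution}
Let $\delta<\Omega$ be a limit. In $W_\delta$, every $\kappa_\delta$-free system of size at most $\lambda_\delta$ has a solution.
\end{proposition}

\begin{proof}
In $W_\delta$, let $(I,C)$ be a $\kappa_\delta$-free $\theta$-system, as witnessed by $f$. We may assume that $I$ is a nonzero ordinal, $I\le\lambda_\delta$. By \eqref{eq:cof}, fix $\beta_0<\delta$ such that $\theta$ and $\rho=\cf^{W_{\beta_0}}(\delta)$ are both below $\kappa_{\beta_0}$. All choices below are made in $W_{\beta_0}$. So by Lemma~\ref{lem:trace}(b), any sequence of at most $\rho$ elements of $W_\delta$ that we construct is itself in $W_\delta$.

Let $\seq{\beta_i}_{i\le\rho}$ be increasing and continuous, starting with $\beta_0$ and ending with $\beta_\rho=\delta$. Write $X_i=X_{\beta_i\delta}$.

\medskip
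\noindent\underline{Step I: bases}.
Let $\beta\in[\beta_0,\delta)$. Suppose that in $W_{\beta+1}$, the set $X\subseteq I$ is $f$-closed and has size less than $\kappa_{\beta+1}$. By Lemma~\ref{lem:trace}(b), $W_\delta$ contains an enumeration of $X$ of that size, and contains every partial function from $X$ to $\theta$ in $W_{\beta+1}$. So $X$ has a basis in $W_\delta$, and it is still a basis in $W_{\beta+1}$. Thus the system is $\kappa_{\beta+1}$-free in $W_{\beta+1}$. By Lemmas~\ref{lem:length} and~\ref{lem:step}(c), $I$ has a basis in $W_\beta$.

For each $i<\rho$ choose a function $F_i$ which, in $W_{\beta_i}$, is a basis of $I$.

\medskip
\noindent\underline{Step II: closed pieces}.
We find a continuous increasing sequence $\seq{Y_i}_{i\le\rho}$ with $Y_\rho=I$ such that for all $i<\rho$:
\begin{orderedlist}
\item $Y_i\in W_{\beta_i}$, and $Y_i$ has size at most $\lambda_{\beta_i}$ there;
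\item $Y_i$ is $F_i$-closed.
\end{orderedlist}
To do so, we define sets $\Pi_0\subseteq\Pi_1\subseteq\cdots$ in $W_\delta$, each consisting of at most $\rho$ functions from $\lambda_\delta$ to $I$. Let $\Pi_0$ consist of one surjection. Given $\Pi_n$, let
\[
Y_i^n=\bigcup_{\pi\in\Pi_n}\pi[X_i].
\]
For $i<\rho$, the $F_i$-closure of $Y^n_i$ is in $W_{\beta_i}$ and has size at most $\lambda_{\beta_i}$ there. By Lemma~\ref{lem:trace}(a), it is $\pi_{n,i}[X_i]$ for some $\pi_{n,i}\colon\lambda_\delta\to I$ in $W_\delta$. Let $\Pi_{n+1}=\Pi_n\cup\{\pi_{n,i}:i<\rho\}$.

Now $\Pi=\bigcup_n\Pi_n$ is in $W_\delta$ and has size at most $\rho$ there. Let $Y_i=\bigcup_{\pi\in\Pi}\pi[X_i]$. Then (i) holds, and the sequence is continuous because $\seq{X_i}$ is. For (ii), note that $Y_i=\bigcup_nY^n_i$, and that $Y^{n+1}_i$ contains the $F_i$-closure of $Y^n_i$.

\medskip
\noindent\underline{Step III: the solution}.
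For $i\le\rho$ we define functions $t_i\colon I\to\theta$ in $W_\delta$, such that $t_i\rest Y_i$ is a solution, and $t_i$ agrees with $t_l$ on $Y_l$ for all $l<i$. Then $t_\rho$ is the solution we are after.

In $W_{\beta_0}$ there is a solution on $I$, since $I$ has a basis there. By Proposition~\ref{prop:extension}, its restriction to $Y_0$ extends to some $t_0\in W_\delta$.

For limit $i$, let $t_i(x)$ be the eventual value of $\seq{t_l(x)}_{l<i}$ if there is one, and $0$ otherwise. As $\seq{t_l}_{l<i}\in W_\delta$, we have $t_i\in W_\delta$. By continuity, $t_i\rest Y_i$ is the union of the chain of solutions $t_l\rest Y_l$.

Finally, suppose that $t_i$ is given and $i<\rho$. By (i) and (ii), the function $t_i\rest Y_i$ is in $W_{\beta_i}$ and is $F_i$-local. Extend it to a solution $s\in W_{\beta_i}$ on $I$. Let $Z$ be the $F_{i+1}$-closure of $Y_i$. Since $F_{i+1}\in W_{\beta_{i+1}}\subseteq W_{\beta_i}$, the set $Z$ is in $W_{\beta_i}$, and has size at most $\lambda_{\beta_i}$ there. By Proposition~\ref{prop:extension}, there is some $u\colon I\to\theta$ in $W_\delta$ which agrees with $s$ on~$Z$.

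We now pass to $W_{\beta_{i+1}}$. This model need not contain $Z$, but it does contain
\[
Z'=\{x\in I:\text{the restriction of $u$ to the $F_{i+1}$-closure of $\{x\}$ is a solution}\}.
\]
We have $Z\subseteq Z'$, and $u\rest Z'$ is $F_{i+1}$-local. So $u\rest Z'$ extends to a solution $s'\in W_{\beta_{i+1}}$ on $I$. This solution agrees with $t_i$ on $Y_i$. Using Proposition~\ref{prop:extension} once more, let $t_{i+1}\in W_\delta$ extend $s'\rest Y_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$\GCH$ can be forced while preserving a supercompact cardinal. So by Proposition~\ref{prop:preparation} and the remark following it, we may assume the hypotheses of Section~\ref{sec:iteration}. By Lemma~\ref{lem:cardinals}, $\kappa_\Omega$ is inaccessible in $W_\Omega$. Hence
\[
N=V_{\kappa_\Omega}\cap W_\Omega
\]
is a model of ZFC. Let $\mu$ be a singular cardinal of $N$. By the same lemma, $\mu=\kappa_\delta$ for some limit $\delta<\Omega$; and in $N$, $\mu$ is a strong limit, $\lambda_\delta=\mu^{+m}$ and $2^\mu=\lambda_\delta^+$.

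By \ref{I:sub}, $N$ and $W_\delta$ have the same subsets of $\lambda_\delta$. So a system on an ordinal $I\le\lambda_\delta$ which is $\mu$-free in $N$ is $\mu$-free in $W_\delta$, and the solution given by Proposition~\ref{prop:solution} belongs to $N$. By Lemma~\ref{lem:systems}, $\SMA_\mu$ holds in~$N$.
\end{proof}

\section{Whitehead groups and uniformisation}\label{sec:applications}

In the first two subsections we work in ZFC, with $\mu$ singular and $\nu\ge\mu$. We use the axiom in the form given by Lemma~\ref{lem:systems}. We let each variable range over its own set of at most $\theta$ values, identified with a subset of~$\theta$.

\subsection{Splitting extensions}

\begin{proposition}\label{prop:groups}
Assume $\SMA_\mu(\nu)$. If $G$ is a $\mu$-free abelian group of size at most $\nu$, then $\Ext(G,T)=0$ for every abelian group $T$ of size less than $\mu$.
\end{proposition}

\begin{proof}
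Let $\pi\colon E\to G$ be an epimorphism with kernel $T$, and let $\theta=|T|+\aleph_0$. Define a $\theta$-system with $I=G$, in which the variable $x$ ranges over $\pi^{-1}\{x\}$. A finite function $p$ is in $C$ if it extends to a homomorphism from the subgroup generated by $\dom p$ to $E$. A solution on $G$ is a splitting of~$\pi$.

Let $f(u)$ be the subgroup generated by $u$. An $f$-closed set $X$ of size less than $\mu$ is a free subgroup; let $B$ generate it freely. Let $F(x)$ consist of $x$ and the elements of $B$ which occur in $x$. Suppose that $s$ is $F$-local. Let $\sigma\colon X\to E$ be the homomorphism which sends $b\in B$ to $s(b)$ if this is defined, and to any element of $\pi^{-1}\{b\}$ otherwise. Then $\sigma$ is a solution on $X$. It extends $s$, because $s\rest F(x)$ extends to a homomorphism for each $x\in\dom s$. So $F$ is a basis, and the system is $\mu$-free.
\end{proof}

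Commutativity was not used. The same proof shows that if all subgroups of size less than $\mu$ of a group $G$ are free groups, and $|G|\le\nu$, then every epimorphism onto $G$ whose kernel has size less than $\mu$ splits.

\subsection{Uniformisation}

Call a family of sets of ordinals, of limit order-types, \emph{separated} if its members have pairwise disjoint nonempty final segments.

\begin{proposition}\label{prop:unif}
Assume $\SMA_\mu(\nu)$, and let $\theta<\mu$ be infinite. Let $\seq{E_i}_{i\in J}$ be a family of at most $\nu$ sets of ordinals, each of limit order-type and of size at most~$\theta$. If every subfamily of size less than $\mu$ is separated, then the family has $\theta$-uniformisation.
\end{proposition}

\begin{proof}
Fix colourings $c_i\colon E_i\to\theta$. Let $I$ be the disjoint union of $J$ and $\bigcup_iE_i$. A variable $i\in J$ ranges over $E_i$, and a variable $x\in\bigcup_iE_i$ ranges over $\theta$. A finite function $p$ is in $C$ if $p(x)=c_i(x)$ whenever $i,x\in\dom p$, $x\in E_i$ and $x\ge p(i)$. A solution uniformises the colourings.

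Let $f(u)=\bigcup_{i\in u\cap J}E_i$, and let $X$ be $f$-closed and of size less than $\mu$. Choose pairwise disjoint nonempty final segments $E'_i\subseteq E_i$ for $i\in X\cap J$. For these $i$ let $F(i)=\{i\}\cup E_i$, and let $F(x)=\{x,i\}$ for $x\in E'_i$. For all other $x\in X$ let $F(x)=\{x\}$.

Let $s$ be $F$-local. If $i\in X\cap J$ is not in $\dom s$, then $E'_i$ is disjoint from $\dom s$. Give such an $i$ the value $\min E'_i$, and each $x\in E'_i$ the value $c_i(x)$. Give the remaining points of $X\setminus\dom s$ the value $0$. The constraints involving any $i\in\dom s$ concern only $F(i)$, so they already hold. We have thus extended $s$ to a solution on $X$. So the system is $\mu$-free.
\end{proof}

\subsection{The examples in the model}

\begin{proof}[Proof of Theorem~\ref{thm:applications}]
We work in $N$. Let $\mu=\kappa_\delta$ be singular, and let $\rho=\cf\mu$. Recall that $\mu$ is regular in $M_\delta$, that $W_\delta$ is a $\mu^+$-c.c.\ extension of $M_\delta$, and that $N\subseteq W_\delta$ has the same subsets of $\mu^+$ as $W_\delta$.

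The set $\{\alpha<\mu^+:\cf^{M_\delta}(\alpha)=\mu\}$ is contained in $\Cof(\rho)$, and is stationary by the chain condition. It does not reflect, since in $M_\delta$ every limit ordinal below $\mu^+$ has a club disjoint from it.

\smallskip
(a) By Lemma~\ref{lem:cardinals}, every regular uncountable cardinal of $N$ is a successor, say $\chi^+$. The set $\chi^+\cap\Cof(\cf\chi)$ has a non-reflecting stationary subset: we have just seen this for singular $\chi$, and for regular $\chi$ the set itself does not reflect. By induction, Fact~\ref{fact:Eklof} gives a non-free $\chi^+$-free group of size $\chi^+$ for every infinite $\chi$. The second statement is Proposition~\ref{prop:groups}.

\smallskip
(b) Let $\seq{E_\alpha}_{\alpha\in S}$ be a ladder system on a non-reflecting $S\subseteq\mu^+\cap\Cof(\rho)$. By Proposition~\ref{prop:unif}, it suffices to recall why its bounded parts are separated. We show by induction on $\alpha<\mu^+$ that for all $\gamma<\alpha$, the ladders indexed by $S\cap(\gamma,\alpha]$ have pairwise disjoint final segments above $\gamma$. The successor step is trivial. For limit $\alpha$, take a continuous increasing sequence $\seq{\gamma_\xi}$, cofinal in $\alpha$, with $\gamma_0=\gamma$ and $\gamma_\xi\notin S$ for limit $\xi$. Apply the inductive hypothesis to each interval $(\gamma_\xi,\gamma_{\xi+1}]$. If $\alpha\in S$, shrink the resulting segments so that they miss $E_\alpha$. This is possible since $E_\alpha\cap\eta$ is bounded in $\eta$ for every $\eta\in S\cap\alpha$.

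\smallskip
For (c) and (d), let $\mathcal A=\PPP(\mu)\cap M_\delta$; this set has size $2^\mu$. Fix an increasing sequence $\seq{\mu_i}_{i<\rho}$ cofinal in $\mu$. As $\mu$ is a strong limit, we can code the pairs $(i,x)$, with $i<\rho$ and $x\subseteq\mu_i$, by ordinals below $\mu$. For $A\in\mathcal A$ let $\eta_A(i)$ be the code of $(i,A\cap\mu_i)$.

We claim that for any $\mu$ many sets $A\in\mathcal A$ there are $i_A<\rho$ such that the sets $\{\eta_A(i):i\ge i_A\}$ are pairwise disjoint. By the chain condition, we may assume that the sets are listed without repetition by a sequence $\seq{A_\xi}_{\xi<\mu}\in M_\delta$. Since $\mu$ is regular in $M_\delta$, for each $\xi$ there is some $i<\rho$ such that $A_\xi\cap\mu_i\ne A_\zeta\cap\mu_i$ for all $\zeta<\xi$. Take this $i$ as $i_{A_\xi}$.

\smallskip
(c) Let $D$ be the club of ordinals below $\mu^+$ which are limits of ordinal multiples of~$\mu$. For $\alpha\in D\cap\Cof(\rho)$ choose distinct sets $A_\alpha\in\mathcal A$, and increasing sequences $\seq{\gamma^\alpha_i}_{i<\rho}$ of multiples of $\mu$, cofinal in $\alpha$. Let
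\[
E_\alpha=\{\gamma^\alpha_i+\eta_{A_\alpha}(i):i<\rho\}.
\]
By the claim, any $\mu$ of these ladders are separated. So Proposition~\ref{prop:unif} applies.

\smallskip
(d) For $A\in\mathcal A$ let $E_A=\{\mu\cdot i+\eta_A(i):i<\rho\}$. Again any $\mu$ of these sets are separated. There are $2^{2^\mu}$ ways to colour each $E_A$ constantly by $0$ or by $1$. There are only $2^\mu$ functions from $\mu\cdot\rho$ to $2$, and each uniformises at most one of these colourings. By Proposition~\ref{prop:unif}, $\SMA_\mu(2^\mu)$ fails.
\end{proof}

\end{document}
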